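\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hh}{\mathfrak{H}}
\newcommand{\dd}{\mathfrak{D}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\br}{\bar{\rho}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NS}{NS}
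\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Rational Humbert surfaces and even Galois representations]{Rationality of Humbert surfaces over $\Q$ and even Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirzebruch proved that the Humbert surface of prime discriminant $p$ is rational over $\C$ for exactly $24$ primes, the largest being $317$. We prove that all $24$ surfaces are rational over $\Q$. This was known for $p<100$, from explicit equations. Our proof uses no equations: we show that Galois acts trivially on the divisor classes of a suitable model, for every $p>5$. For the $24$ primes we then construct totally real number fields with Galois group $\PGL_2(\F_p)$, and hence even two-dimensional mod $p$ Galois representations with large image.
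\end{abstract}
\maketitle

\section{Introduction}

Let $p \equiv 1 \pmod 4$ be a prime, let $F=\Q(\sqrt p)$, and let $\OO$ be its ring of integers. Let $Y_p/\Q$ be the Hilbert modular surface classifying principally polarized abelian surfaces with real multiplication by $\OO$, and let $H_p$ be its quotient by the involution that conjugates the action of $\OO$. The surface $H_p$ is birational to the Humbert surface of discriminant $p$ in the Siegel threefold. Its rationality has been studied in two ways. Over $\C$, Hirzebruch (\cite{hirzebruch:hms}, \cite{hirzebruch:sym}) used configurations of modular curves to show that $H_p$ is rational exactly when $p$ lies in the set
\[
\begin{split}
\mathcal P=\{&5,13,17,29,37,41,53,61,73,89,97,\\
&101,109,113,137,149,157,173,181,197,229,269,293,317\}
\end{split}
\]
(see \cite{frengley} for square discriminants). Over $\Q$, Elkies and Kumar (\cite{elkies-kumar}) used explicit families of elliptic K3 surfaces to parametrize, one at a time, the Humbert surfaces of all fundamental discriminants below $100$. This leaves the question over $\Q$ open for thirteen primes of $\mathcal P$. The two questions are different, since a geometrically rational surface over $\Q$ need not be rational even when it has a rational point.

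In this paper we settle the remaining cases, and we apply the answer to a case of the inverse Galois problem that modular forms do not reach. Write $\Gamma_k$ for the absolute Galois group of a field $k$, and let $c \in \Gamma_\Q$ be a complex conjugation.

\begin{defn}\label{defn:even}
A continuous representation $\br \colon \Gamma_\Q \to \GL_2(\ov\F_p)$ is \emph{even} if $\det \br(c)=1$, or equivalently if its projectivization cuts out a totally real field. It has \emph{large image} if its image contains a conjugate of $\SL_2(\F_p)$.
\end{defn}

Elliptic curves give odd representations with large image for every prime, but even ones are scarce. Examples in characteristics $5$, $7$ and $11$ come from work of Sonn, Mestre and Kl\"uners (\cite{sonn}, \cite{mestre}, \cite{klueners}), and Karabiyik (\cite{karabiyik}) recently found examples in characteristics $13$ and $19$ by computing with Hurwitz curves. We know of no example in the literature in characteristic greater than $19$.

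Our main result is the following (it is restated as Theorem \ref{thm:main}).

\begin{thm}\label{thm:intro}
Let $p \equiv 1 \pmod 4$ be a prime.
\begin{enumerate}
\item If $p>5$, then $H_p$ has a smooth projective model $S/\Q$ such that $\Gamma_\Q$ acts trivially on $\NS(S_{\ov\Q})\otimes\Q$.
\item The surface $H_p$ is rational over $\Q$ if and only if $p \in \mathcal P$.
\item If $p \in \mathcal P$, then there are infinitely many totally real, tamely ramified Galois extensions of $\Q$ with group $\PGL_2(\F_p)$. Each is cut out by the projectivization of an even representation with large image.
\end{enumerate}
\end{thm}

Part (2) follows quickly from (1) and Hirzebruch's theorem. For (1) there are two kinds of divisor class to consider. Those that come from cusp forms are handled in \S\ref{sec:ns} with the method of Harder, Langlands and Rapoport (\cite{hlr}). The others come from resolving singularities, and here the statement would be false for $Y_p$, many of whose elliptic points are permuted by the class groups of $\Q(\sqrt{-p})$ and $\Q(\sqrt{-3p})$. We show in Appendix \ref{app} that all such points become smooth on $H_p$, and that each remaining exceptional curve is defined over $\Q$.

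For (3) we find the even representation as a constituent of a reducible odd one. If $A/\Q$ is an abelian surface with geometric real multiplication by $\OO$, then $c$ has eigenvalues $1,1,-1,-1$ on $A[p]$. The plane $A[\sqrt p]$ is Galois stable even when the real multiplication is not defined over $\Q$. When it is defined over an imaginary quadratic field, $c$ acts on this plane by a scalar (\S\ref{sec:parity}). In \S\ref{sec:cover} we exhibit an open subset of $H_p(\R)$ where this happens, and by (2) that subset contains many rational points. The use of an involution of a modular variety to modify a Galois realization goes back to Shih (\cite{shih}). Hilbert modular surfaces were used to realize the groups $\PSL_2(\F_{\ell^2})$, with $\ell$ inert, by Demeio and Gvirtz-Chen (\cite{demeio-gvirtz}).

We also control the local behavior of our representations. As a consequence, for each $p>5$ in $\mathcal P$ there are representations with large image and no geometric lift (Corollary \ref{cor:nolift}); the first such example, with $p=11$, is due to Calegari (\cite{calegari}).

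The limits of part (3) should be made clear. It concerns finitely many primes, and the existence of even representations with large image for all $p$ remains open. Our fields all contain $\sqrt p$, so unlike \cite{karabiyik} we do not realize the group $\SL_2(\F_p)$ over $\Q$.

\section{A theorem of Hirzebruch}\label{sec:setup}

We first fix notation and compare our surface with Hirzebruch's. Regard $F$ as a subfield of $\R$, write $a \mapsto a'$ for its conjugation, and set $\pp=\sqrt p\,\OO$. Since $p$ is prime, the fundamental unit $\varepsilon>1$ has norm $-1$, and the narrow class number of $F$ is odd.

Let $\M$ be the moduli stack over $\Q$ of triples $(A,\lambda,\iota)$, where $(A,\lambda)$ is a principally polarized abelian surface and $\iota \colon \OO \to \End(A)$ is a ring homomorphism whose image is fixed pointwise by the Rosati involution. It is smooth of dimension two (\cite{rapoport}). Let $Y=Y_p$ be its coarse space, let $\tau$ be the involution replacing $\iota$ by $a \mapsto \iota(a')$, and let $H=H_p=Y/\tau$. For a geometric point $x$ of $H$, represented by $(A,\lambda,\iota)$, put
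\[
G_x=\{g \in \Aut(A,\lambda) : g\,\iota(\OO)g^{-1}=\iota(\OO)\}/\{\pm1\}.
\]
Near $x$, the surface $H$ is the quotient by $G_x$ of the deformation space of $(A,\lambda,\iota)$.

Let $\hh$ and $\hh^-$ be the upper and lower half planes, and let $\dd=\hh\times\hh^-$. To $z=(z_1,z_2) \in \dd$ one attaches
\[
\Lambda_z=\{(az_1+b,\ a'z_2+b') : a,b \in \OO\}, \qquad A_z=\C^2/\Lambda_z,
\]
with $\iota(a)=\mathrm{diag}(a,a')$ and with the principal polarization given by the Hermitian form
\begin{equation}\label{eq:herm}
\frac{1}{\sqrt p}\left(\frac{|\xi_1|^2}{|\operatorname{Im} z_1|}+\frac{|\xi_2|^2}{|\operatorname{Im} z_2|}\right), \qquad (\xi_1,\xi_2) \in \C^2 .
\end{equation}
This identifies $Y(\C)$ with $\SL_2(\OO)\backslash\dd$ (see \cite[\S3]{elkies-kumar}). Exchanging the two coordinates of $\C^2$ shows that $\tau$ is induced by
\begin{equation}\label{eq:tau}
(z_1,z_2) \longmapsto (-z_2,-z_1).
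\end{equation}
The substitution $(w_1,w_2)=(\varepsilon z_1,\varepsilon' z_2)$ identifies $Y(\C)$ with $\SL_2(\OO)\backslash\hh^2$. It turns \eqref{eq:tau} into $(w_1,w_2)\mapsto(\varepsilon^2w_2,\varepsilon'^2w_1)$, which differs from the exchange of $w_1$ and $w_2$ by an element of $\SL_2(\OO)$. So $H_\C$ is the symmetric Hilbert modular surface of $F$, and the following applies to it.

\begin{thm}[{\cite[\S5.8]{hirzebruch:hms}, \cite{hirzebruch:sym}}]\label{thm:hirz}
The surface $H_\C$ is rational if and only if $p<193$ or $p \in \{197,229,269,293,317\}$, that is, if and only if $p \in \mathcal P$.
\end{thm}

\section{An elementary parity calculation}\label{sec:parity}

Let $k$ be a field of characteristic zero. By an \emph{RM surface over $k$} we mean a principally polarized abelian surface $(A,\lambda)$ over $k$, with an embedding $\iota \colon \OO \to \End(A_{\bar k})$ as above whose image is stable under $\Gamma_k$. It defines a point of $H(k)$. The group $\Gamma_k$ acts on $\iota(\sqrt p)$ through a character $\eta \colon \Gamma_k \to \{\pm1\}$, so it acts on the two-dimensional $\F_p$-vector space $A[\pp]=\ker\iota(\sqrt p)$. Let $\omega$ be the mod $p$ cyclotomic character.

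\begin{lem}\label{lem:det}
The triple $(A,\lambda,\iota)$ determines a perfect alternating pairing $e \colon A[\pp]\times A[\pp] \to \mu_p$, and $\tau$ replaces $e$ by $e^{-1}$. For an RM surface over $k$, the determinant of the $\Gamma_k$-module $A[\pp]$ is $\eta\omega$.
\end{lem}

\begin{proof}
Write $\varpi=\iota(\sqrt p)$. It is self-adjoint for the Weil pairing $e_p$ on $A[p]$, and its kernel and image there both equal $A[\pp]$. Hence $A[\pp]$ is its own orthogonal complement, and
\[
e(P,\varpi Q)=e_p(P,Q), \qquad P \in A[\pp],\ Q \in A[p],
\]
is a well-defined perfect pairing. It is alternating because $p$ is odd and $e_p(\varpi Q,Q)=e_p(Q,\varpi Q)=e_p(\varpi Q,Q)^{-1}$. Replacing $\varpi$ by $-\varpi$ inverts $e$. The Galois equivariance of $e_p$ therefore gives $e(\sigma P_1,\sigma P_2)=e(P_1,P_2)^{\eta(\sigma)\omega(\sigma)}$ for $\sigma \in \Gamma_k$.
\end{proof}

In particular, if $k=\Q$ and $\eta(c)=-1$, then $A[\pp]$ is even. A point of $H(\Q)$ need not come from an RM surface over $\Q$, because of the automorphism $-1$. This difficulty disappears on passing to projective representations, as we do next.

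\section{The $\pp$-division cover}\label{sec:cover}

\subsection{Monodromy}

Let $U \subset H$ be the open set where $G_x$ is trivial. It is smooth, and it is nonempty because $\End(A_z)=\OO$ for very general $z$. A \emph{projective frame} of $A[\pp]$ is an ordered basis up to a common scalar. The involution $\tau$ does not change $A[\pp]$, so it acts on the coarse moduli space of triples $(A,\lambda,\iota)$ with a projective frame. Let $Z$ be the part of the quotient that lies over $U$. The group $\PGL_2(\F_p)$ acts simply transitively on the geometric fibres of $Z \to U$, so this map is an \'etale torsor.

Each $x \in U(k)$ thus gives a homomorphism
\[
\theta_x \colon \Gamma_k \to \PGL_2(\F_p),
\]
well defined up to conjugation. If $x$ comes from an RM surface $A$ over $k$, then $\theta_x$ is the projectivization of $A[\pp]$. If $k$ is a local field, the conjugacy class of $\theta_x$ is locally constant in $x$.

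\begin{lem}\label{lem:monodromy}
The scheme $Z$ is irreducible, and its field of constants is $\Q(\sqrt p)$.
\end{lem}

\begin{proof}
A projective frame $(P_1,P_2)$ determines $e(P_1,P_2) \in \mu_p\smallsetminus\{1\}$ up to the action of the squares in $\F_p^\times$. Since $-1$ is a square, Lemma \ref{lem:det} shows that $\tau$ does not change this class. We obtain a morphism $Z \to \Spec\Q(\sqrt p)$, so $Z$ has at least two geometric components, and none of them is Galois stable.

On the other hand, the preimage of $U(\C)$ in $\dd$ is connected, since its complement is a proper analytic subset. The group $\SL_2(\OO)$ acts on $A_z[\pp]\cong(\OO/\pp)^2$ through its quotient $\SL_2(\F_p)$. So the geometric monodromy group contains $\PSL_2(\F_p)$, and there are at most two geometric components.
\end{proof}

\subsection{The action of complex conjugation}

\begin{prop}\label{prop:real}
There is a point $x \in U(\R)$ for which $\theta_x$ is trivial.
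\end{prop}

\begin{proof}
Take $z=(w,\bar w)$ with $w \in \hh$, and consider the antilinear involution
\[
\kappa(\xi_1,\xi_2)=(\bar\xi_2,\bar\xi_1)
\]
of $\C^2$. It sends the vector of $\Lambda_z$ indexed by $(a,b)$ to the one indexed by $(a',b')$. It also preserves \eqref{eq:herm}, and $\kappa\,\iota(a)\kappa=\iota(a')$. So $\kappa$ makes $A_z$ an RM surface over $\R$.

We have $A_z[\pp]=\pp^{-1}\Lambda_z/\Lambda_z$, and for $a \in \OO$
\[
(a/\sqrt p)'=-a'/\sqrt p\equiv-a/\sqrt p \pmod{\OO},
\]
because $a\equiv a' \pmod\pp$. Hence complex conjugation acts on $A_z[\pp]$ as $-1$, which is trivial in $\PGL_2(\F_p)$.

Finally, a holomorphic function that vanishes on an open piece of $\{(w,\bar w)\}$ vanishes on a neighborhood of that piece. So this set lies in no proper analytic subset of $\dd$, and we can choose $w$ such that $z$ maps to $U$.
\end{proof}

\subsection{Finite places}

\begin{lem}\label{lem:finite}
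Let $v$ be a prime and let $E/\Q_v$ be an elliptic curve. There is a point $x \in U(\Q_v)$ for which $\theta_x$ is the projectivization of $E[p]$.
\end{lem}

\begin{proof}
Write $p=a^2+4b^2$ with $a,b \in \Z$, and put $X=\left(\begin{smallmatrix}a&2b\\2b&-a\end{smallmatrix}\right)$. This matrix is symmetric, $X^2=p$, and $(1+X)/2$ is integral. So $A_0=E^2$, with the product polarization and $\iota(\sqrt p)=X$, is a point of $\M(\Q_v)$. As $X$ has rank one modulo $p$, we have $A_0[\pp]\cong E[p]$.

Let $M/\Q_v$ be the fine moduli scheme of triples equipped with an $\OO$-linear symplectic isomorphism $A[3]\cong A_0[3]$. It is a smooth surface, finite over $H_{\Q_v}$, and $A_0$ gives a point of $M(\Q_v)$. On a $v$-adic neighborhood of this point the Galois module $A[\pp]$ is isomorphic to $E[p]$. By smoothness the neighborhood is not contained in a curve, so some point of it maps to $U$.
\end{proof}

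\section{Divisor classes on $H$}\label{sec:ns}

In this section $p>5$. Cohomology is taken over $\ov\Q$ with coefficients in $\ov\Q_\ell$, where $\ell$ is a large auxiliary prime.

\subsection{A review of the cohomology of $Y$}

Let $\Pi$ be the finite set of cuspidal automorphic representations of $\PGL_2(\mathbb A_F)$ that are unramified at all finite places and are discrete series of weight $2$ at both real places. Each $\pi \in \Pi$ has a Galois representation $\rho_\pi \colon \Gamma_F \to \GL_2(\ov\Q_\ell)$ with determinant $\ov\Q_\ell(-1)$ (\cite{taylor}). We write $\As(\rho_\pi)$ for its tensor induction to $\Gamma_\Q$.

If $\pi$ and $\pi\otimes\psi$ both lie in $\Pi$ for a Hecke character $\psi$, then $\psi^2=1$ and $\psi$ is unramified at all finite places. The narrow class number is odd, so
\begin{equation}\label{eq:notwist}
\pi,\ \pi\otimes\psi \in \Pi \quad\Longrightarrow\quad \psi=1.
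\end{equation}
In particular no $\pi \in \Pi$ is dihedral. For large $\ell$ the residual image of $\rho_\pi$ then contains $\SL_2(\F_\ell)$ (\cite[\S3]{dimitrov}), so $\rho_\pi$ is irreducible on every open subgroup of $\Gamma_F$.

Let $Y^\circ$ be the complement in $Y$ of the finitely many elliptic points. Let $P \subset H^2(Y^\circ)$ be the image of $H^2$ of a smooth compactification of $Y^\circ$. This does not depend on the compactification, and it is the interior cohomology of $Y$. Over $\ov\Q$, the action of $\OO$ splits the Lie algebra of the universal abelian surface into line bundles $L_1$ and $L_2$, which $\tau$ exchanges. Let $P_0 \subset P(1)$ be the span of their Chern classes.

Totally positive units of $F$ are squares and the narrow class number is odd, so $Y$ is the Shimura variety of level one for $\PGL_2$ over $F$. Its cohomology is described by the following result; see also \cite[Chapters VI and XI]{vdgeer}.

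\begin{thm}[{\cite[\S\S1--2]{hlr}, \cite{brylinski-labesse}}]\label{thm:hlr}
The $\Gamma_\Q$-modules $P(1)/P_0$ and $\bigoplus_{\pi \in \Pi}\As(\rho_\pi)(1)$ have isomorphic semisimplifications.
\end{thm}

\subsection{The Galois action}

The next lemma is the analysis of Tate classes in \cite{hlr}, made explicit in level one.

\begin{lem}\label{lem:tate}
Let $\pi \in \Pi$. A vector of $\As(\rho_\pi)(1)$ that is fixed by an open subgroup of $\Gamma_\Q$ is fixed by $\Gamma_\Q$.
\end{lem}

\begin{proof}
Let $\pi' \in \Pi$ be the conjugate of $\pi$ under $\gal(F/\Q)$, and let $\chi$ be the quadratic character of $F/\Q$. Since $\rho_\pi(1)$ is dual to $\rho_\pi$, the restriction of $\As(\rho_\pi)(1)$ to $\Gamma_F$ is $\Hom(\rho_\pi,\rho_{\pi'})$. Suppose that the space of vectors with open stabilizer is not zero. By Schur's lemma it is a line, and $\rho_{\pi'}\cong\rho_\pi\otimes\psi$ for a character $\psi$ of finite order. Strong multiplicity one and \eqref{eq:notwist} give $\pi'\cong\pi$.

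By cyclic descent (\cite{langlands}), $\pi$ is the base change of a classical newform $f$. It has weight $2$ because the real place splits in $F$. Its character is $1$ or $\chi$, and its level is a power of $p$. The Weil--Deligne representation of $f$ at $p$ becomes unramified over $F_\pp$. So its monodromy operator vanishes, and inertia acts through a group of order two. If the character of $f$ were trivial, inertia would act by the scalars $\pm1$, and one of $f$ and $f\otimes\chi$ would have level one. There are no cusp forms of weight $2$ and level one, so the character of $f$ is $\chi$.

Thus $\rho_\pi=r|_{\Gamma_F}$ for a representation $r$ of $\Gamma_\Q$ with $\det r=\chi\otimes\ov\Q_\ell(-1)$. We can realize $\As(r|_{\Gamma_F})$ on $r\otimes r$, with $\sigma \notin \Gamma_F$ acting as $r(\sigma)\otimes r(\sigma)$ followed by the exchange of the factors. Therefore
\[
\As(\rho_\pi)(1)\cong(\Sym^2r)(1)\oplus(\chi\det r)(1)=(\Sym^2r)(1)\oplus\ov\Q_\ell .
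\]
The line of vectors with open stabilizer must be the second summand.
\end{proof}

Let $V=Y^\circ/\tau \subset H$. The other input that we need is geometric, and we defer its proof to Appendix \ref{app}.

\begin{prop}\label{prop:model}
There is a smooth projective surface $S/\Q$ containing $V$ as a dense open subset, such that $S(\Q)\neq\emptyset$ and every irreducible curve in $(S\smallsetminus V)_{\ov\Q}$ is stable under $\Gamma_\Q$.
\end{prop}

\begin{prop}\label{prop:ns}
For this surface $S$, the action of $\Gamma_\Q$ on $\NS(S_{\ov\Q})\otimes\Q$ is trivial.
\end{prop}

\begin{proof}
Let $N=\NS(S_{\ov\Q})\otimes\ov\Q_\ell \subset H^2(S)(1)$. The action on $N$ factors through a finite group, so it suffices to show that each irreducible constituent of $N$ is trivial. Consider the equivariant maps
\[
N \longrightarrow H^2(V)(1) \longrightarrow H^2(Y^\circ)(1).
\]
The kernel of the first is spanned by the classes of the curves in $(S\smallsetminus V)_{\ov\Q}$, and these are invariant by Proposition \ref{prop:model}. The second is injective, with image the $\tau$-invariants.

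Let $W$ be the image of the composite. Some smooth compactification of $Y^\circ$ maps to $S$, so $W \subset P(1)^\tau$. The space $P_0^\tau$ is spanned by $c_1(L_1)+c_1(L_2)$. This is the class of the determinant of the Lie algebra, which is defined over $\Q$, so the action on $W\cap P_0$ is trivial. By Theorem \ref{thm:hlr}, each irreducible constituent of $W/(W\cap P_0)$ occurs in one of the semisimple representations $\As(\rho_\pi)(1)$. It has finite image, so it is trivial by Lemma \ref{lem:tate}.
\end{proof}

\section{Main theorem}\label{sec:main}

We first record what rationality implies for the cover of \S\ref{sec:cover}.

\begin{prop}\label{prop:hit}
Suppose that $H$ is rational over $\Q$. Let $\Sigma$ be a finite set of primes, and for each $v \in \Sigma$ let $E_v/\Q_v$ be an elliptic curve. Then there are infinitely many surjections $\theta \colon \Gamma_\Q \to \PGL_2(\F_p)$ such that
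\begin{itemize}
\item $\theta(c)=1$;
\item for $v \in \Sigma$, the restriction $\theta|_{\Gamma_{\Q_v}}$ is conjugate to the projectivization of $E_v[p]$.
\end{itemize}
The fields that they cut out contain $\Q(\sqrt p)$, and can be taken to be linearly disjoint over it.
\end{prop}

\begin{proof}
Choose a dense open $U' \subset U$ isomorphic to an open subset of $\mathbb A^2_\Q$. By Proposition \ref{prop:real} and Lemma \ref{lem:finite}, the required local conditions on $\theta_x$ hold on a nonempty open subset of $U(\R)\times\prod_{v \in \Sigma}U(\Q_v)$. As $U$ is smooth and geometrically irreducible, the same is true with $U'$ in place of $U$.

Let $K$ be any number field containing $\Q(\sqrt p)$. By Lemma \ref{lem:monodromy}, $Z\otimes_{\Q(\sqrt p)}K$ is irreducible. Hilbert's irreducibility theorem with weak approximation (\cite{ekedahl}, \cite[\S3.5]{serre:topics}) says that the points of $U'(\Q)$ over which a given irreducible finite cover has irreducible fibre are dense in $U'(\R)\times\prod_{v \in \Sigma}U'(\Q_v)$. So there is such a point $x$ satisfying the local conditions. Then $\theta_x$ is surjective, and its field is linearly disjoint from $K$ over $\Q(\sqrt p)$. We conclude by induction, taking for $K$ the compositum of the fields already found.
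\end{proof}

\begin{thm}\label{thm:main}
Let $p \equiv 1 \pmod 4$ be a prime.
\begin{enumerate}
\item If $p>5$, then $H_p$ has a smooth projective model $S/\Q$ such that $\Gamma_\Q$ acts trivially on $\NS(S_{\ov\Q})\otimes\Q$.
\item The surface $H_p$ is rational over $\Q$ if and only if $p \in \mathcal P$.
\item If $p \in \mathcal P$, then there are infinitely many totally real, tamely ramified Galois extensions of $\Q$ with group $\PGL_2(\F_p)$. Each is cut out by the projectivization of an even representation with large image.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop:ns}.

In (2), necessity follows from Theorem \ref{thm:hirz}, and the case $p=5$ is in \cite{elkies-kumar}. Let $p>5$ lie in $\mathcal P$, and let $S$ be as in Proposition \ref{prop:model}. Then $S_{\ov\Q}$ is rational, so $\Pic(S_{\ov\Q})=\NS(S_{\ov\Q})$ is torsion-free, and $\Gamma_\Q$ acts trivially on it. Since $S(\Q)\neq\emptyset$, every invariant class comes from a line bundle on $S$. Thus $\Pic(S)=\Pic(S_{\ov\Q})$.

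If $S_{\ov\Q}\cong\PP^2$, the class of a line gives $S\cong\PP^2_\Q$. Otherwise $S_{\ov\Q}$ has a birational morphism to a $\PP^1$-bundle over $\PP^1$, and hence a fibration over $\PP^1$ with general fibre $\PP^1$ and with a section. The class of a fibre comes from a line bundle on $S$, whose sections define a morphism $S \to \PP^1_\Q$. The generic fibre is a curve of genus zero over $\Q(t)$, and the class of the section gives a line bundle of degree one on it. So the generic fibre is $\PP^1_{\Q(t)}$, and $S$ is rational.

For (3), apply Proposition \ref{prop:hit} with $\Sigma$ the set of primes dividing $p(p^2-1)$. Choose each $E_v$ with good reduction, and choose $E_p$ with supersingular reduction. Then $\theta$ is unramified at the primes $v\neq p$ of $\Sigma$, and it is tame at $p$ by \cite[\S1.11]{serre:points}. It is tame at all other primes because they do not divide the order of $\PGL_2(\F_p)$. By Tate's theorem (\cite[\S6]{serre:weightone}) we have $H^2(\Gamma_\Q,\ov\F_p^\times)=0$, so $\theta$ lifts to some $\br \colon \Gamma_\Q \to \GL_2(\ov\F_p)$. The commutator subgroup of its image is $\SL_2(\F_p)$, and $\br(c)=\pm1$.
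\end{proof}

Call $\rho \colon \Gamma_\Q \to \GL_2(\ov\Z_p)$ \emph{geometric} if it is ramified at finitely many primes and de Rham at $p$. We use the following case of \cite[Theorem 1.1]{calegari}. Suppose that $p>7$, that $\rho$ is geometric with distinct Hodge--Tate weights, that its reduction $\br$ has large image, and that $\br|_{\Gamma_{\Q_p}}$ is not a twist of a representation $\left(\begin{smallmatrix}\omega&*\\0&1\end{smallmatrix}\right)$. Then $\rho$ is odd. The deduction below follows Calegari's argument for $p=11$.

\begin{cor}\label{cor:nolift}
Let $p>5$ lie in $\mathcal P$. There are infinitely many twist classes of even representations $\br \colon \Gamma_\Q \to \GL_2(\ov\F_p)$ with large image that have no geometric lift.
\end{cor}

\begin{proof}
By Deuring's theorem there is an elliptic curve over $\F_p$ with trace of Frobenius $2$. Choose a lift $E/\Z_p$ that differs from the canonical lift modulo $p^2$. Its Serre--Tate parameter is not a $p$th power, so
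\[
E[p]\cong\begin{pmatrix}\omega\alpha^{-1}&*\\0&\alpha\end{pmatrix}
\]
is wildly ramified. Here $\alpha$ is unramified and takes Frobenius to $2$, so $\alpha^2\neq1$. Apply Proposition \ref{prop:hit} with $\Sigma=\{p\}$ and this curve, and lift $\theta$ to $\br$ as above. The projective image of inertia at $p$ is then $\F_p\rtimes\F_p^\times$.

Suppose that $\rho$ is a geometric lift of $\br$. It is even, and $\alpha^2\neq1$, so by the result just quoted its Hodge--Tate weights are equal. By \cite{sen}, inertia at $p$ has finite image in a Tate twist of $\rho$. Hence $\F_p\rtimes\F_p^\times$ is a quotient of a finite subgroup of $\PGL_2(\ov\Q_p)$. Such a subgroup is cyclic, dihedral, or of order at most $60$, and this is impossible for $p\geq13$.
\end{proof}

\begin{rem}
Part (1) of Theorem \ref{thm:main} and the results of \S\ref{sec:cover} do not assume that $p \in \mathcal P$. Several of the remaining surfaces $H_p$ are birational to K3 or elliptic surfaces (\cite{hirzebruch:sym}), and they may well have many rational points. We do not know whether they have any in the real region of Proposition \ref{prop:real}.
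\end{rem}

\appendix

\section{The Galois action on the exceptional curves}\label{app}

Here we prove Proposition \ref{prop:model}, so $p>5$. The complex geometry of these singularities is in \cite{hirzebruch:hms}; our concern is with fields of definition.

\subsection{Elliptic points}

Let $x \in H(\ov\Q)$ be represented by $(A,\lambda,\iota)$, and write $\Lie A=L_1\oplus L_2$ for the decomposition under $\OO$. The tangent space to the deformations of $(A,\lambda)$ is $\Sym^2(\Lie A)$, and the tangent space to $\M$ is the subspace
\[
T=L_1^{\otimes2}\oplus L_2^{\otimes2}.
\]
The completion of $H$ at $x$ is isomorphic to that of $T/G_x$ at the origin. An element of $G_x$ that does not commute with $\iota(\OO)$ exchanges $L_1$ and $L_2$. If it has order two, it therefore acts on $T$ as a reflection.

The group $\Aut(A,\lambda,\iota)$ is a finite subgroup of $\SL_2(\OO) \subset \SL_2(\R)$, so it is cyclic. Let $u$ be a generator and let $m$ be its order. Then $m$ is even and $2\cos(2\pi/m) \in F$. As $p>5$, we have $m \in \{2,4,6\}$. If $m=2$, then $G_x$ is trivial or generated by a reflection. This shows that $V$ is smooth.

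The elliptic points are those with $m=4$ or $6$. There $u$ acts on $L_1$ by a primitive $m$th root of unity $\zeta$, and on $L_2$ by $\zeta$ or $\zeta^{-1}$. We call the point \emph{scalar} in the first case and \emph{non-scalar} in the second.

\begin{lem}\label{lem:nonscalar}
The surface $H$ is smooth at the image of every non-scalar elliptic point.
\end{lem}

\begin{proof}
We claim that there is an $s \in \Aut(A,\lambda)$ with $s^2=1$ and $sus=u^{-1}$. The pair $(A,\lambda)$ is either the Jacobian of a curve $C$ of genus two or a product of elliptic curves with the product polarization.

In the first case $\Aut(A,\lambda)=\Aut(C)$. If $m=6$, then $-u$ has order three. In suitable coordinates $C$ is $y^2=t^6+at^3+1$, and $-u$ is $(t,y)\mapsto(\zeta_3t,y)$. If $m=4$, then $u^2$ is the hyperelliptic involution. In suitable coordinates $C$ is $y^2=t(t^4+at^2+1)$, and $u$ is $(t,y)\mapsto(-t,iy)$. For both curves we can take $s(t,y)=(1/t,\,y/t^3)$.

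In the second case $u$ preserves or exchanges the two factors. If it preserves them, each has an automorphism of order $m$. They are then isomorphic, $u=(\zeta,\zeta^{-1})$, and we let $s$ exchange them. If $u$ exchanges them, it has trace zero on $\Lie A$, so $m=4$. Then $s=(1,-1)$ satisfies $sus=-u=u^{-1}$. This proves the claim.

The eigenlines of $u$ on $\Lie A$ are $L_1$ and $L_2$, so $s$ exchanges them. Hence $s\,\iota(a)s$ and $\iota(a')$ agree on $\Lie A$, and so they are equal. It follows that $G_x$ is generated by the involutions $s$ and $su$. Both act on $T$ as reflections, so $T/G_x$ is smooth.
\end{proof}

\begin{lem}\label{lem:scalar}
The image in $H$ of a scalar elliptic point is rational over $\Q$.
\end{lem}

\begin{proof}
Let $R=\Z[\zeta]$, the ring of Gaussian or Eisenstein integers. The lattice $H_1(A(\C),\Z)$ is a free $R$-module of rank two, and $R$ acts on $\Lie A$ by scalars. So $A\cong E^2$, where $E/\Q$ is the curve $y^2=t^3+t$ or $y^2=t^3+1$.

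The polarization is given by a positive definite Hermitian matrix $\left(\begin{smallmatrix}a&b\\ \bar b&d\end{smallmatrix}\right)$ over $R$ of determinant one. Change basis so that $a$ is the minimum of the form, and then reduce $b$ modulo $a$. This gives $a\leq d$ and $|b|^2\leq a^2/2$. Then $1=ad-|b|^2\geq a^2/2$, so $a=1$, $b=0$ and $d=1$. We may thus assume that $\lambda$ is the product polarization, which is defined over $\Q$.

Now $X=\iota(\sqrt p) \in M_2(R)$ is Hermitian and has trace zero. An element of $\Gamma_\Q$ carries $(E^2,\lambda,X)$ to itself or to $(E^2,\lambda,\ov X)$. The matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is an automorphism of $(E^2,\lambda)$, and
\[
J\ov XJ^{-1}=JX^{\mathrm t}J^{-1}=\tr(X)-X=-X .
\]
So $(E^2,\lambda,\ov X)$ is isomorphic to the image of $(E^2,\lambda,X)$ under $\tau$, and the two triples give the same point of $H$.
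\end{proof}

At a scalar point $y \in Y(\ov\Q)$, the automorphism $u$ acts on $T$ as the scalar $\zeta^2$. A single blow-up therefore resolves $Y$ at $y$, and the exceptional curve is the projective line $\PP(T)$ of lines in $T$.

\begin{lem}\label{lem:directions}
If $\tau$ fixes the scalar point $y$, then it has exactly two fixed points on the exceptional curve over $y$, and both are rational over $\Q$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:scalar} the point $y$ is rational. There is a $g \in \Aut(A,\lambda)$ with $g\,\iota(a)g^{-1}=\iota(a')$, unique up to powers of $u$, and $\tau$ acts on $\PP(T)$ through $g$. In a basis adapted to $L_1\oplus L_2$, its matrices on $\Lie A$ and on $T$ are
\[
\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&\beta^2\\ \gamma^2&0\end{pmatrix}.
\]
Its eigenvalues on $T$ are thus $\det(g|\Lie A)$ and $-\det(g|\Lie A)$. The two fixed points are the corresponding eigenlines, and we label them by these signs. Replacing $g$ by $ug$ multiplies both the action on $T$ and the determinant by $\zeta^2$, so the labels depend only on $(A,\lambda,\iota)$. They are preserved by isomorphisms and by Galois conjugation. Hence $\Gamma_\Q$ fixes each of the two points.
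\end{proof}

\subsection{Cusps}

We recall the structure of the boundary over $\Q$ (\cite[\S5]{rapoport}, \cite{chai}; see also \cite[Chapter X]{vdgeer}). The cusps of $Y$ correspond to the ideal classes of $F$, and they are rational. At each cusp the Tate parameters $q^\nu$ are the characters of a split two-dimensional torus over $\Q$, on which the squares of units act. A smooth fan on the positive cone at each cusp, invariant under this action and with finitely many orbits of cones, defines a projective compactification $\ov Y/\Q$ that is smooth along the boundary. Its completion along the boundary is obtained from the corresponding split torus embeddings by completing and dividing by the units. In particular the boundary is a union of rational points and of copies of $\Gm$ over $\Q$.

The involution $\tau$ acts on ideal classes by conjugation, that is, by inversion. The class number is odd, so $\tau$ fixes only the cusp at infinity. There
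\[
q^\nu=\exp\bigl(2\pi i(\nu z_1+\nu'z_2)\bigr), \qquad \nu \in \pp^{-1},
\]
and \eqref{eq:tau} gives $\tau^*q^\nu=q^{-\nu'}$. So the lifts of $\tau$ to the torus are the group automorphisms given by the lattice reflections $\nu\mapsto-\varepsilon^{2k}\nu'$, $k \in \Z$.

We start from the fans of the minimal resolution of the cusps, which are compatible with $\tau$. Whenever one of these reflections preserves a two-dimensional cone, we subdivide that cone along the sum of its two generators. Let $\ov Y$ be the resulting compactification. The involution $\tau$ extends to it.

\begin{lem}\label{lem:cusp}
The involution $\tau$ has finitely many fixed points on $\ov Y\smallsetminus Y$, and all of them are rational over $\Q$.
\end{lem}

\begin{proof}
A fixed point lies on the stratum of a cone that is preserved by one of the reflections. By construction this cone is a ray. The reflection acts as $-1$ on the rank one lattice orthogonal to the ray, so it acts on the stratum $\Gm$ by $t\mapsto t^{-1}$. The fixed points are $t=\pm1$.
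\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $\wt Y$ be the blow-up of $\ov Y$ at the scalar elliptic points. This set of points is stable under $\Gamma_\Q$ and $\tau$, so $\wt Y$ and its involution are defined over $\Q$. The only singular points of $\wt Y$ are the non-scalar elliptic points.

The quotient $\wt Y/\tau$ is smooth at the images of these points by Lemma \ref{lem:nonscalar}, and it is smooth along $V$. Its singularities are therefore nodes, which come from isolated fixed points of $\tau$ on the exceptional curves and on the boundary. By Lemmas \ref{lem:directions} and \ref{lem:cusp} these nodes are rational. Let $S$ be the surface obtained by blowing them up. It is smooth and projective, and it contains $V$.

An irreducible curve in $(S\smallsetminus V)_{\ov\Q}$ is of one of three kinds.
\begin{itemize}
\item It lies over a node. It is then Galois stable, because the node is rational and has only one curve over it.
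\item It is the transform of the exceptional curve over a scalar point. There is exactly one such curve for each image of a scalar point in $H$, so it is Galois stable by Lemma \ref{lem:scalar}.
\item It is the transform of a boundary component of $\ov Y$, and these are defined over $\Q$.
\end{itemize}
Finally, a boundary stratum $\Gm$ has infinitely many rational points. All but finitely many of them map to smooth points of $\wt Y/\tau$, so $S(\Q)\neq\emptyset$.
\end{proof}

\begin{thebibliography}{HLR86}

\bibitem[BL84]{brylinski-labesse}
J.-L. Brylinski and J.-P. Labesse, \emph{Cohomologie d'intersection et fonctions $L$ de certaines vari\'et\'es de Shimura}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 361--412.

\bibitem[Cal12]{calegari}
F. Calegari, \emph{Even Galois representations and the Fontaine--Mazur conjecture. II}, J. Amer. Math. Soc. \textbf{25} (2012), 533--554.

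\bibitem[Cha90]{chai}
C.-L. Chai, \emph{Arithmetic minimal compactification of the Hilbert--Blumenthal moduli spaces}, Ann. of Math. (2) \textbf{131} (1990), 541--554.

\bibitem[DG25]{demeio-gvirtz}
J. Demeio and D. Gvirtz-Chen, \emph{Galois realisations of $\PSL_2(\F_{p^2})$ via non-unirational Hilbert irreducibility}, arXiv:2512.23615.

\bibitem[Dim05]{dimitrov}
M. Dimitrov, \emph{Galois representations modulo $p$ and cohomology of Hilbert modular varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 505--551.

\bibitem[Eke90]{ekedahl}
T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math., vol.~91, Birkh\"auser, 1990, pp.~241--249.

\bibitem[EK14]{elkies-kumar}
N. Elkies and A. Kumar, \emph{K3 surfaces and equations for Hilbert modular surfaces}, Algebra Number Theory \textbf{8} (2014), 2297--2411.

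\bibitem[Fre24]{frengley}
S. Frengley, \emph{On the geometry of the Humbert surface of square discriminant}, arXiv:2408.09830.

\bibitem[vdG88]{vdgeer}
G. van der Geer, \emph{Hilbert modular surfaces}, Ergeb. Math. Grenzgeb. (3), vol.~16, Springer, 1988.

\bibitem[HLR86]{hlr}
G. Harder, R. P. Langlands and M. Rapoport, \emph{Algebraische Zyklen auf Hilbert-Blumenthal-Fl\"achen}, J. Reine Angew. Math. \textbf{366} (1986), 53--120.

\bibitem[Hir73]{hirzebruch:hms}
F. Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. (2) \textbf{19} (1973), 183--281.

\bibitem[Hir78]{hirzebruch:sym}
F. Hirzebruch, \emph{Modulfl\"achen und Modulkurven zur symmetrischen Hilbertschen Modulgruppe}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 101--165.

\bibitem[Kar26]{karabiyik}
E. E. Karabiyik, \emph{The groups $\SL_2(\F_{13})$ and $\SL_2(\F_{19})$ are Galois over $\Q$}, arXiv:2609.03946.

\bibitem[Kl\"u00]{klueners}
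J. Kl\"uners, \emph{A polynomial with Galois group $\SL_2(11)$}, J. Symbolic Comput. \textbf{30} (2000), 733--737.

\bibitem[Lan80]{langlands}
R. P. Langlands, \emph{Base change for $\GL(2)$}, Ann. of Math. Stud., vol.~96, Princeton Univ. Press, 1980.

\bibitem[Mes94]{mestre}
J.-F. Mestre, \emph{Construction d'extensions r\'eguli\`eres de $\Q(t)$ \`a groupes de Galois $\SL_2(\F_7)$ et $\wt M_{12}$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 781--782.

\bibitem[Rap78]{rapoport}
M. Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. \textbf{36} (1978), 255--335.

\bibitem[Sen73]{sen}
S. Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. (2) \textbf{97} (1973), 160--170.

\bibitem[Ser72]{serre:points}
J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

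\bibitem[Ser77]{serre:weightone}
J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, Algebraic number fields (Durham, 1975), Academic Press, 1977, pp.~193--268.

\bibitem[Ser08]{serre:topics}
J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[Shi74]{shih}
K.-y. Shih, \emph{On the construction of Galois extensions of function fields and number fields}, Math. Ann. \textbf{207} (1974), 99--120.

\bibitem[Son80]{sonn}
J. Sonn, \emph{$\SL(2,5)$ and Frobenius Galois groups over $\Q$}, Canad. J. Math. \textbf{32} (1980), 281--293.

\bibitem[Tay89]{taylor}
R. Taylor, \emph{On Galois representations associated to Hilbert modular forms}, Invent. Math. \textbf{98} (1989), 265--280.

\end{thebibliography}

\end{document}
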